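\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cW{{\mathcal W}}
\def\cZ{{\mathcal Z}}
\def\eps{\varepsilon}
\def\CSP{\operatorname{CSP}}
\def\Loc{\operatorname{Loc}}
\def\cl{\operatorname{cl}}
\def\mn{\mathsf{min}}
\def\mx{\mathsf{mx}}
\def\mi{\mathsf{mi}}
\def\ml{\mathsf{ml}}
\def\LL{\mathsf{ll}}
\def\pp{\langle\Gamma\rangle}

\begin{document}

\title{Classification of difference constraints over the rationals by tropical sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}


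\begin{abstract}
We study constraint satisfaction problems over the rationals whose
relations are Boolean combinations of inequalities $x-y\leq c$ with
integer $c$. We prove that for every finite language of this kind
containing the successor relation, the problem is either in P or
NP-complete. Such dichotomies were known for pure order constraints
and over the integers. If the language also contains $<$, then the
problem is in P when the language is closed under one of four
infinitesimal perturbations of tropical addition, or under one of
their duals, and it is NP-complete otherwise. By a recent algorithm for
contractions, these eight cases remain polynomial when the variables
carry offsets written in binary. Both halves of the proof use tropical
sectors to determine which boundary points of a tropical cone belong
to a relation.
\end{abstract}

\maketitle

\section{Introduction}

A {\em difference constraint} is an inequality $x_i-x_j\leq c$ with
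$c\in\Z$. A subset of $\R^n$ defined by a finite Boolean combination
of such inequalities will be called a {\em difference relation}, and
a {\em temporal relation} if all the constants $c$ are zero. The order
$<$ is temporal. The {\em successor relation}
$S:=\{(x,y)\mid y=x+1\}$ is a difference relation which is not
temporal.

A {\em language} is a finite set $\Gamma$ of difference relations. In
the {\em constraint satisfaction problem} $\CSP(\Gamma)$ we are given a
conjunction of constraints $R(x_{i_1},\dots,x_{i_k})$ with
$R\in\Gamma$, and we have to decide whether it has a solution. Real and
rational solvability are equivalent, and we work over $\R$.
If $S\in\Gamma$, the relations can in effect be applied to terms $x+c$
with $c$ an integer written in unary. We write $\CSP^+(\Gamma)$ for the
problem with constraints $R(x_{i_1}+c_1,\dots,x_{i_k}+c_k)$, where the
offsets $c_j$ are rational and written in binary.

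These problems occur in several areas. In temporal reasoning,
$\CSP^+(\{\leq\})$ is the simple temporal problem of Dechter, Meiri
and Pearl~\cite{DMP}. It stays tractable when disjunctions of
disequalities are added to its constraints (Jonsson and
B\"ackstr\"om~\cite{JB}, Koubarakis~\cite{Kou}). The relation
$x\geq\min(y,z)$ gives, up to a change of sign, scheduling with AND/OR
precedence constraints (M\"ohring et al.~\cite{MSS}), the max-atom
problem (Bezem et al.~\cite{BNR}) and the feasibility of tropical
polyhedra (Akian et al.~\cite{AGG}). These are equivalent to mean
payoff games, which were recently solved in polynomial time by
OpenAI~\cite{OAI}, see also Comin~\cite{Com} and Fearnley~\cite{Fea}.

The classification problem asks for the complexity of $\CSP(\Gamma)$
as a function of $\Gamma$. Bodirsky and K\'ara~\cite{BK} solved it for
temporal relations. Bodirsky, Martin and Mottet~\cite{BMM} solved it
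for difference relations when the variables range over the integers.
For semilinear languages over the rationals, dichotomies are known
when the language contains addition (Bodirsky et al.~\cite{BJO},
Jonsson and Thapper~\cite{JT}), which is not a difference relation.
Bodirsky and Mamino~\cite{BM-trop,BM-med} propose to classify all
semilinear languages. They placed the tropically convex ones in
$\mathrm{NP}\cap\mathrm{coNP}$, and in~\cite[Section~7]{BM-med} they
single out a problem $\CSP(\Q;X,S)$ which they conjecture to be in P.
To our knowledge, the classification of difference relations over the
rationals, where a dense order and a unit of length are present
together, has remained open.

We solve this problem for all languages containing $S$
(Theorem~\ref{t:mainres}). Either integer solutions always suffice,
and then~\cite{BMM} applies, or the complexity is decided by an
explicit criterion. The problem is in P if $\Gamma$ is closed under one of
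four perturbations of the coordinatewise minimum
(Definition~\ref{d:ops}) or under one of their duals, and it is
NP-complete otherwise. In the eight tractable cases $\CSP^+(\Gamma)$
is in P as well. It follows that $\CSP(\Q;X,S)$ is in P for the
successor relation $S$ and the relation $X$ of~\cite{BK}, which says
that the minimum of three numbers is attained exactly twice
(Corollary~\ref{c:temporal}). We also classify all the extensions of the
simple temporal problem by finitely many difference relations
(Corollary~\ref{c:stp}). Only the polynomial bounds for $\CSP^+$ depend
on~\cite{OAI,Fea}. We do not classify $\CSP(\Gamma)$ for languages
without $S$.

Our use of sectors follows the study of tropical hemispaces by Katz,
Nitica and Sergeev~\cite{KNS}. The closure of a hemispace is a tropical
halfspace (Briec and Horvath~\cite{BH}), so the difficulty there lies in
deciding which boundary points belong to the set. They overcome it by
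sorting the points into sectors of finitely many types, and by
rebuilding the set from combinations of two generators. The situation
here is parallel. We show that the closure of every relation of a
tractable language containing $<$ and $S$ is a tropical cone, up to sign,
and that the four tractable classes are four rules for including boundary
points. These rules are read off from the types of the sectors that contain
the points of the relation.

For hardness, we observe that a difference relation looks like a
temporal relation near each point. Unless the problem is NP-hard, all
these tangent cones fall into one class of Bodirsky and K\'ara. We then
pass from this local property to a global one, first for the closures,
by an argument in a plane spanned by two vectors with disjoint supports,
and then for the boundaries. The step for closures resembles the
Tietze--Nakajima theorem, of which Hampe~\cite{Ham} gave a tropical
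version. For tractability, we record at a trial point $a$ which sets of
sector types are realized by each constraint. This gives a Boolean
system which is Horn, dual Horn or linear. Its solutions extend the
free sets of~\cite{BK}, and the merging of variables in our fourth class
follows~\cite{BK-ll}. The additional fact that we need is that the
solutions depend monotonically on $a$, which turns the search for a
good trial point into a fixed point problem.

Section~\ref{s:prel} fixes the notation and states the results that we
quote. Section~\ref{s:local} contains the passage from tangent cones to
relations. Section~\ref{s:complexity} contains the algorithms and the
classification, with the main theorem in Subsection~\ref{ss:mainres}.

\section{Preliminaries}\label{s:prel}

We write $[n]:=\{1,\dots,n\}$. For $x\in\R^n$ and $A\subseteq[n]$, the
restriction of $x$ to $A$ is $x_A$, the indicator vector of $A$ is
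$e_A$, and $e_i:=e_{\{i\}}$. Inequalities between vectors, weak or
strict, hold in every coordinate. The coordinatewise minimum is
$x\wedge y$, and $x+\lambda$ is obtained by adding $\lambda\in\R$ to
every coordinate. We use the maximum norm $\|\cdot\|$, and $\cl$ denotes
topological closure.

\subsection{Difference relations and their tangent cones}

Every difference relation is invariant under $x\mapsto x+\lambda$. Its
closure is a difference relation, and so are its coordinate
projections, by Fourier--Motzkin elimination. Two points $x,y$ lie in the
same {\em cell} if $x_i-x_j-c$ and $y_i-y_j-c$ have the same sign for
all $i,j$ and all $c\in\Z$. They have the same {\em order type} if
this holds for $c=0$. A difference relation is a union of cells, and
membership in a temporal relation depends only on the order type.

\begin{definition}
The {\rm tangent cone} of a difference relation $R\subseteq\R^n$ at
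$p\in\R^n$ is
\[
R_p:=\{u\in\R^n\mid p+\eps u\in R\text{ for all sufficiently small }\eps>0\}.
\]
\end{definition}

\begin{lemma}\label{l:tangent}
Let $R\subseteq\R^n$ be a difference relation.
\begin{enumerate}[(i)]
\item The cone $R_p$ is temporal, and $R$ agrees with $p+R_p$ near
$p$. Consequently $(\cl R)_p=\cl(R_p)$.
\item If $a\in\Z^n$ and $|u_i-u_j|<1$ for all $i,j$, then $a+u\in R$
if and only if $u\in R_a$.
\item If $\|s-t\|<1/n$, then $s$ and $t$ lie in a common open cube
$a+(\theta,\theta+1)^n$ with $a\in\Z^n$ and $\theta\in\R$. On this cube
$R$ agrees with $a+R_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Substitute $x=p+u$ in a formula defining $R$. An inequality which is
tight at $p$ becomes $u_i\leq u_j$, and the others have constant truth
values for small $u$. If $p$ is integral, they have constant truth
values as long as all $|u_i-u_j|<1$. This gives (i) and (ii). In (iii),
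the $n$ closed intervals with endpoints $s_i,t_i$ have total length
less than $1$, so they all avoid $\theta+\Z$ for some $\theta$. The
last assertion follows from (ii).
\end{proof}

\begin{lemma}\label{l:small}
A non-empty difference relation in $\R^n$, defined with constants of
absolute value at most $\kappa$, contains a point of
$\frac1n\Z^n\cap[0,n(\kappa+2)]^n$.
\end{lemma}

\begin{proof}
Take a point of the relation, and replace the $k$th smallest of the
distinct fractional parts of its coordinates by $(k-1)/n$. This does
not change its cell. While two consecutive values of the coordinates
differ by more than $\kappa+2$, subtract $1$ from all the coordinates
above this gap. No defining inequality changes its truth value.
Finally, subtract the least coordinate from all of them.
\end{proof}

In particular, $\CSP(\Gamma)$ and $\CSP^+(\Gamma)$ belong to NP.

We denote by $\pp$ the set of relations definable from $\Gamma$ and
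equality by conjunction and existential quantification. They are
difference relations. If $\Delta\subseteq\pp$ is finite, then
$\CSP(\Delta)$ reduces to $\CSP(\Gamma)$ in polynomial time, by
substituting the definitions (Jeavons et al.~\cite{JCG}). We also write
$-\Gamma:=\{-R\mid R\in\Gamma\}$. Passing from $\Gamma$ to $-\Gamma$
does not affect the complexity of either problem.

\subsection{Sectors and perturbed minima}

A set $K\subseteq\R^n$ is a {\em tropical cone} if it is closed under
$\wedge$ and under all the maps $x\mapsto x+\lambda$. The {\em sector of
type $i$} at $a\in\R^n$ is
\[
\cW_i(a):=\{y\in\R^n\mid y_i-a_i\leq y_j-a_j\text{ for all }j\}.
\]
After a change of sign, these are the finite parts of the quasisectors
of~\cite{KNS}. The following criterion is well known, see~\cite{DS}
and~\cite[Theorem~3.6]{KNS}.

\begin{lemma}\label{l:sector}
A tropical cone $K$ contains $a$ if and only if it meets $\cW_i(a)$ for
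every $i\in[n]$.
\end{lemma}

\begin{proof}
The point $a$ lies in all its sectors. Conversely, if
$y^i\in K\cap\cW_i(a)$, then $a=\bigwedge_i(y^i+(a_i-y^i_i))$.
\end{proof}

\begin{definition}\label{d:ops}
For $s,t\in\R^n$ and $\eps>0$ put $m:=s\wedge t$ and
\begin{align*}
\mn_\eps(s,t)&:=m, &
\mi_\eps(s,t)&:=m+\eps\,e_{\{i\mid s_i>t_i\}}+2\eps\,e_{\{i\mid s_i<t_i\}},\\
\mx_\eps(s,t)&:=m+\eps\,e_{\{i\mid s_i=t_i\}}, &
\ml_\eps(s,t)&:=m+\eps(s-m)+\eps^2(t-m).
\end{align*}
For $f\in\{\mn,\mx,\mi,\ml\}$, a set $R\subseteq\R^n$ is
{\rm $f$-closed} if for any $s,t\in R$ we have $f_\eps(s,t)\in R$ for
all sufficiently small $\eps>0$. A language $\Gamma$ is {\rm tame} if,
for one such $f$, all the relations of $\Gamma$ are $f$-closed or all
the relations of $-\Gamma$ are $f$-closed.
\end{definition}

\begin{remark}\label{r:ops}
The operations act coordinatewise and satisfy
$f_\eps(s+c,t+c)=f_\eps(s,t)+c$ for $c\in\R^n$. Hence $f$-closed sets
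are stable under finite intersections, products, projections and
translations. They are also stable under multiplication by a positive
number. The relations $=$, $<$ and $S$ and their negatives are
$f$-closed for every $f$. Letting $\eps\to0$, we see that the closure
of an $f$-closed difference relation is a tropical cone. Finally,
tameness is decidable, being a first-order statement about the ordered
field $\R$.
\end{remark}

\subsection{Three known theorems}

Bodirsky and K\'ara use four binary operations on $\Q$, named $\mn$,
$\mx$, $\mi$ and $\LL$. Whether one of them preserves a temporal
relation depends only on the order types that it produces. For the
first three, the order type produced from $s,t$ is that of
$f_\eps(s,t)$ for small $\eps$, so being preserved by $f$ means being
$f$-closed. In $\LL(s,t)$ the coordinates with $s_i\leq0$ come first,
ordered lexicographically by $(s_i,t_i)$. The other coordinates follow,
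ordered lexicographically by $(t_i,s_i)$. The {\em dual} of an
operation $g$ is $(s,t)\mapsto-g(-s,-t)$.

\begin{theorem}[Bodirsky and K\'ara~\cite{BK}]\label{t:BK}
Let $\Delta$ be a finite set of temporal relations. If $\Delta$ is not
preserved by any of $\mn$, $\mx$, $\mi$, $\LL$, their duals, or a constant
operation, then $\CSP(\Delta)$ is NP-complete.
\end{theorem}

\begin{theorem}[Bodirsky, Martin and Mottet~\cite{BMM}, with the finite
domain dichotomy~\cite{Bul,Zhu}]\label{t:BMM}
For a finite set of relations first-order definable in $(\Z;<)$, the
constraint satisfaction problem over $\Z$ is in P or NP-complete.
\end{theorem}

\begin{theorem}[{OpenAI~\cite{OAI}, Fearnley~\cite[Theorem~4.1]{Fea}}]\label{t:contraction}
Given an oracle for a map $G:[0,1]^n\to[0,1]^n$ such that
$\|G(x)-G(y)\|\leq(1-\gamma)\|x-y\|$ for all $x,y$, one can find $x$ with
$\|G(x)-x\|\leq\eps$ in time polynomial in $n$, $\log(1/\eps)$ and
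$\log(1/\gamma)$.
\end{theorem}

We need two properties of $\LL$.

\begin{lemma}\label{l:ll}
Let $T$ be a temporal relation preserved by $\LL$. Then
$s+\eps t\in T$ for any $s,t\in T$ and all small $\eps>0$, and $\cl T$
is a tropical cone.
\end{lemma}

\begin{proof}
For large $c$, the vector $\LL(s-c,t)$ has the order type of
$s+\eps t$. This proves the first claim.

Let $c_1<\dots<c_k$ be the values of the coordinates of $m:=s\wedge t$.
Define elements of $T$ by $r^{k+1}:=s$ and
\[
r^l:=\LL\bigl(s-c_l,\LL(t-c_l,r^{l+1})\bigr).
\]
We show by downward induction that $c_l\leq m_i<m_j$ implies
$r^l_i<r^l_j$. Note that $s_j,t_j>c_l$. If $s_i=c_l$, the outer
operation puts $i$ below $j$. If $s_i>c_l$, the outer operation keeps
any strict inequality between $i$ and $j$ produced by the inner one.
The inner operation puts $i$ below $j$, directly if $t_i=c_l$, and by
the induction hypothesis if $t_i>c_l$.

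Thus $m+\eps r^1$ has the order type of $r^1$, and $m\in\cl T$. By
continuity, $\cl T$ is closed under $\wedge$.
\end{proof}

\section{From tangent cones to relations}\label{s:local}

In this section $\Gamma$ is a language such that $\pp$ contains $<$ and
$S$. Put $\Loc(\Gamma):=\{R_0\mid R\in\pp\}$. Since $\pp$ is stable
under integer translations, $R_a\in\Loc(\Gamma)$ for all $R\in\pp$ and
all integer points $a$.

\begin{proposition}\label{p:localhard}
Either $\CSP(\Gamma)$ is NP-hard, or one of $\mn$, $\mx$, $\mi$, $\LL$
preserves all of $\Loc(\Gamma)$ or all of $\Loc(-\Gamma)$.
\end{proposition}

\begin{proof}
Suppose that the second alternative fails. For each of the four
operations and each of their duals, choose a relation of $\Loc(\Gamma)$
which it does not preserve. Add the relation $<$, which no constant
operation preserves. We obtain a finite
$\Delta\subseteq\Loc(\Gamma)$, and $\CSP(\Delta)$ is NP-complete by
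Theorem~\ref{t:BK}. In an instance of $\CSP(\Delta)$, replace each
$R_0$ by $R$, and add $x_i<x_j+1$ for all $i,j$. By
Lemma~\ref{l:tangent}(ii), the new solutions are the old solutions with
all $|x_i-x_j|<1$. Since old solutions can be scaled down,
satisfiability is unchanged.
\end{proof}

{\em For the rest of this section we assume that
$f\in\{\mn,\mx,\mi,\LL\}$ preserves every relation of $\Loc(\Gamma)$.}

\subsection{The closure of a definable relation}

\begin{lemma}\label{l:local}
Let $R\in\pp$ have arity $n$, and let $p\in\R^n$.
\begin{enumerate}[(i)]
\item If $s,t\in\cl R$ and $\|s-t\|<1/n$, then $s\wedge t\in\cl R$.
\item If $f\neq\LL$, then $R_p$ is $f$-closed.
\item If $f=\LL$, then $u+\eps v\in R_p$ for any $u,v\in R_p$ and all
small $\eps>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The cube of Lemma~\ref{l:tangent}(iii) is open and closed under
$\wedge$. On it, $\cl R$ agrees with $a+\cl(R_a)$, and $\cl(R_a)$ is a
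tropical cone by Remark~\ref{r:ops} or Lemma~\ref{l:ll}.

For the other parts take such a cube containing $p$, and put $w:=p-a$.
Then $R_a$ agrees with $w+R_p$ on an open ball around $w$. Given
$u,v\in R_p$, fix $\delta>0$ such that $w+\delta u$ and $w+\delta v$ lie in
this ball, and hence in $R_a$. Let $\eps$ be small. In case (ii), the
point $f_{\delta\eps}(w+\delta u,w+\delta v)=w+\delta f_\eps(u,v)$ lies in
$R_a$ and in the ball, so $f_\eps(u,v)\in R_p$. In case (iii), by
Lemma~\ref{l:ll} the same applies to the point
\[
\frac{(w+\delta u)+\eps(w+\delta v)}{1+\eps}=w+\frac{\delta}{1+\eps}(u+\eps v).\qedhere
\]
\end{proof}

Property (i) for $R$ alone does not make $\cl R$ a tropical cone, as
$\cl R$ might be disconnected. We apply it instead to the set of boxes
which meet $R$.

\begin{proposition}\label{p:closure}
The closure of every $R\in\pp$ is a tropical cone.
\end{proposition}

\begin{proof}
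The relation
$B:=\{(l,u)\in\R^{2n}\mid l<y<u\text{ for some }y\in R\}$
belongs to $\pp$, and
\[
\cl B=\{(l,u)\mid l\leq y\leq u\text{ for some }y\in\cl R\}.
\]
Here $\subseteq$ follows by compactness, and $\supseteq$ by slightly
enlarging the box. Let $s,t\in\cl R$ and $m:=s\wedge t$. Take an integer
$N>2n\|s-t\|$, and put
\[
u^{i,j}:=m+\frac iN(s-m)+\frac jN(t-m)\qquad(0\leq i,j\leq N).
\]
We have $(m,u^{N,j})\in\cl B$ because $m\leq s\leq u^{N,j}$, and
likewise $(m,u^{i,N})\in\cl B$. The vectors $s-m$ and $t-m$ are
non-negative with disjoint supports, so for $i,j<N$
\[
u^{i,j}=u^{i+1,j}\wedge u^{i,j+1},\qquad
\|u^{i+1,j}-u^{i,j+1}\|=\frac{\|s-t\|}N<\frac1{2n}.
\]
By Lemma~\ref{l:local}(i) for $B$ and downward induction on $i+j$, all
the points $(m,u^{i,j})$ lie in $\cl B$. For $i=j=0$ this says that
$m\in\cl R$.
\end{proof}

\subsection{The boundary in the first three cases}

The next lemma moves a point of $R$ towards a point $a$ of the closure,
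without leaving $R$ and without changing the set of sectors at $a$
that contain it.

\begin{lemma}\label{l:move}
Let $f\neq\LL$, $R\in\pp$, $a\in\cl R$, and let $s\in R$ satisfy
$s\geq a$. Then $R_a$ contains a vector which is zero on
$A:=\{i\mid s_i=a_i\}$ and positive elsewhere.
\end{lemma}

\begin{proof}
If $A=\emptyset$, add a large constant to any vector of
$R_a\neq\emptyset$. Assume $A\neq\emptyset$, and put
\[
Y:=\{x\in R\mid x_A=a_A\},\qquad s^\lambda:=s\wedge(a+\lambda),\qquad
\Lambda:=\{\lambda>0\mid s^\lambda\in\cl Y\}.
\]
The set $\Lambda$ is closed in $(0,\infty)$ and contains all large
$\lambda$. We show that it has no least element, so that
$\inf\Lambda=0$.

Fix $\lambda\in\Lambda$, and let $p:=s^\lambda$ and
$D:=\{j\mid s_j\geq a_j+\lambda\}$. Then $D\cap A=\emptyset$ and
$s^{\lambda-\eps}=p-\eps e_D$ for small $\eps>0$. These points lie in
$\cl R$ by Proposition~\ref{p:closure}, so $-e_D\in\cl(R_p)$. Hence some
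$w\in R_p$, close to $-e_D+\frac12$, is negative on $D$ and positive
elsewhere. Since $p\in\cl Y$, there is also $v\in R_p$ with $v_A=0$.
Rescale $w$ so that $|w_j|>\|v\|$ for all $j$.

The vector $r:=w\wedge v$ equals $w$ on $D$ and $v$ elsewhere, and its
coordinates in $D$ are strictly below the others. The perturbation
$f_\eps(w,v)-r$ is constant on $D$ and constant off $D$, so for small
$\eps$ it does not change the order type. By Lemma~\ref{l:local}(ii) we
get $r\in R_p$. For $\eta>0$, the vector $-e_D+\eta r$ has the order type of
$r$ and vanishes on $A$. Therefore $p+\eps(-e_D+\eta r)\in Y$ for all
small $\eps>0$ and all $\eta\in(0,1]$. Letting $\eta\to0$ gives
$\lambda-\eps\in\Lambda$, as claimed.

Now take a small $\lambda\in\Lambda$. The point $s^\lambda$ is within
$\lambda$ of $a$, and strictly above $a$ off $A$. If $x\in Y$ is close
enough to $s^\lambda$, then $x-a$ is the required vector.
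\end{proof}

\begin{proposition}\label{p:three}
If $f\neq\LL$, then every $R\in\pp$ is $f$-closed.
\end{proposition}

\begin{proof}
Let $s,t\in R$. By Proposition~\ref{p:closure},
$m:=s\wedge t\in\cl R$. Lemma~\ref{l:move} gives non-negative
$u,v\in R_m$ whose zero sets are $\{i\mid s_i\leq t_i\}$ and
$\{i\mid t_i\leq s_i\}$. Thus $u\wedge v=0$, and $u_i-v_i$ has the sign
of $s_i-t_i$ for every $i$. It follows that
$f_\eps(s,t)=m+f_\eps(u,v)$. For small $\eps$ the vector $f_\eps(u,v)$
is small, and it lies in $R_m$ by Lemma~\ref{l:local}(ii). Hence
$f_\eps(s,t)\in R$.
\end{proof}

\subsection{The boundary in the fourth case}

For $\LL$ we prove instead that an ordinary segment between two points
of $R$ starts inside $\cl R$.

\begin{lemma}\label{l:segment}
Let $f=\LL$, $R\in\pp$ and $p,y\in R$. Then $y-p\in\cl(R_p)$.
\end{lemma}

\begin{proof}
Put $d:=y-p$. By Proposition~\ref{p:closure}, the set
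$\cl(R_p)=(\cl R)_p$ is a tropical cone. By Lemma~\ref{l:sector}, it is
enough to show that it meets $\cW_i(d)$ for a given $i$. Adding a
constant to $y$, we may assume $d_i=0$. Define
\[
J:=\{j\mid d_j>0\},\quad A:=J\cup\{i\},\quad D:=[n]\setminus A,\quad
O:=\{u\in\R^n\mid u_j>u_i\text{ for all }j\in J\}.
\]
The set $O$ is open, and membership in it depends only on $u_A$. It
suffices to find $r\in R_p\cap O$. Indeed, we can then translate and
rescale $r$ so that $r_i=0$ and $r_J\geq d_J$. Multiplying its negative
coordinates by a positive factor tending to zero, we obtain in the limit a
point of $\cl(R_p)\cap\cW_i(d)$.

Consider the relation
\[
Q:=\{x\in\R^n\mid z_A=x_A\text{ and }z_D>x_D\text{ for some }z\in R\}\in\pp.
\]
It contains $p^\lambda:=p-\lambda e_D$ for all $\lambda>0$. Call
$\lambda>0$ {\em good} if $Q_{p^\lambda}$ meets $O$.

First, every $\lambda>\|d\|+1$ is good. For small $\delta>0$, the point
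$p\wedge(y-\delta)$ lies in $\cl R$, agrees with $p-\delta e_i$ on $A$,
and exceeds $p^\lambda$ on $D$. So $p^\lambda-\delta e_i\in\cl Q$. Thus
$-e_i\in\cl(Q_{p^\lambda})\cap O$, and $\lambda$ is good since $O$ is open.

Second, goodness is locally constant. Fix $\lambda>0$ and put
$K:=Q_{p^\lambda}$. This cone contains all real multiples of $e_D$. For
$\mu$ close to $\lambda$ and $w:=(\lambda-\mu)e_D$,
Lemma~\ref{l:tangent}(i) gives
\[
Q_{p^\mu}=\{u\mid w+\eps u\in K\text{ for all small }\eps>0\}.
\]
If $u\in K\cap O$, then $u\in Q_{p^\mu}$ by Lemma~\ref{l:local}(iii). If
$u\in Q_{p^\mu}\cap O$, then $w+\eps u\in K\cap O$ for small $\eps$,
because $w_A=0$. So $\lambda$ is good if and only if $\mu$ is.

Consequently all $\lambda>0$ are good. Choose $\lambda$ so small that
$R$ agrees with $p+R_p$ within distance $3\lambda$ of $p$. There is
$x\in Q$ with $\|x-p^\lambda\|<\lambda$ and $x-p^\lambda\in O$. Let
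$z\in R$ be a witness for $x\in Q$, and put $z':=z\wedge(p+\lambda)$.
Then $z'\in\cl R$, $z'_A=x_A$ and $\|z'-p\|\leq2\lambda$. Hence
$z'-p\in\cl(R_p)\cap O$, and so $R_p$ meets $O$.
\end{proof}

\begin{proposition}\label{p:fourth}
If $f=\LL$, then every $R\in\pp$ is $\ml$-closed.
\end{proposition}

\begin{proof}
Let $s,t\in R$ and $m:=s\wedge t$. Let $H$ be the affine subspace
defined by all the equations $x_i-x_j=c$, with $c\in\Z$, that hold at both
$s$ and $t$. Then $R':=R\cap H\in\pp$. For $0<\eps\leq\frac12$, checking each
coordinate shows that
\begin{equation}\label{e:ml}
q:=\ml_\eps(s,t)=\bigl(s+\eps^2(t-s)\bigr)\wedge\bigl(t+\eps(s-t)\bigr).
\end{equation}
By Lemma~\ref{l:segment} and Proposition~\ref{p:closure}, applied to $R'$, we
have $q\in\cl R'\subseteq H$ for small $\eps$.

Each difference $q_i-q_j$ is a polynomial in $\eps$. For small $\eps>0$
it is an integer only if this polynomial is constant. In that case
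$q_i-q_j=m_i-m_j=s_i-s_j=t_i-t_j$, which is one of the equations of $H$.
Therefore the cell of $q$ contains a neighbourhood of $q$ in $H$. This
cell meets $R'$, so it is contained in $R'$.
\end{proof}

\section{The complexity of difference constraints}\label{s:complexity}

We begin with the languages that contain the order. The hardness part
follows at once from Section~\ref{s:local}. The algorithmic part takes
the next two subsections.

\begin{theorem}\label{t:order}
Let $\Gamma$ be a language.
\begin{enumerate}[(i)]
\item If $\Gamma$ contains $<$ and $S$ and is not tame, then
$\CSP(\Gamma)$ is NP-complete.
\item If $\Gamma$ is tame, then $\CSP(\Gamma)$ and $\CSP^+(\Gamma)$ are in P.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of part (i)]
By Propositions~\ref{p:three} and~\ref{p:fourth}, applied to $\Gamma$
or to $-\Gamma$, the second alternative of
Proposition~\ref{p:localhard} would make $\Gamma$ tame.
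\end{proof}

\subsection{Sector types and free sets}\label{ss:free}

Let $\Gamma$ be tame. After a change of sign if necessary, its relations
are $f$-closed for some $f\in\{\mn,\mx,\mi,\ml\}$. Consider an instance
of $\CSP^+(\Gamma)$ with variables $x_1,\dots,x_n$. Scale it by a common
denominator of the offsets, and regard each constraint as a subset
$R\subseteq\R^U$, where $U\subseteq[n]$ is the set of its variables. By
Remark~\ref{r:ops}, each constraint is then an $f$-closed difference
relation. It is defined by a bounded number of inequalities in a bounded
number of variables. Let $\kappa$ bound the absolute values of all the
constants. For an instance of $\CSP(\Gamma)$, we can take $\kappa$ to depend
only on $\Gamma$. We reject if some constraint is empty.

\begin{definition}
For $a\in\R^n$ and a constraint $R\subseteq\R^U$, put
\[
\cZ_a(R):=\bigl\{\{i\in U\mid y_i=a_i\}\bigm| y\in R,\ y\geq a_U\bigr\}.
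\]
A set $A\subseteq[n]$ is {\rm free} at $a$ if $A\cap U\in\cZ_a(R)$ for
every constraint $R\subseteq\R^U$. The union of the free sets is
denoted by $I(a)$. The point $a$ is {\rm covered} if $I(a)=[n]$.
\end{definition}

By translation invariance, $\cZ_a(R)$ consists of the empty set and of
the sets of sector types $\{i\mid y\in\cW_i(a_U)\}$ for $y\in R$.

\begin{lemma}\label{l:free}
Free sets have the following properties.
\begin{enumerate}[(i)]
\item Every solution is covered, and $I(a+\lambda)=I(a)$ for $\lambda\in\R$.
\item If $A$ is free at $a$ and $b\leq a$, then $\{i\in A\mid b_i=a_i\}$
is free at $b$.
\item Given a rational point $a$ and $i\in B\subseteq[n]$, one can in
polynomial time find a set $A$ free at $a$ with $i\in A\subseteq B$, or
decide that there is none.
\end{enumerate}
\end{lemma}

\begin{proof}
At a solution the set $[n]$ is free, and the rest of (i) is translation
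invariance. For (ii), if $y\geq a_U\geq b_U$, then $y_i=b_i$ is
equivalent to $y_i=a_i=b_i$.

For (iii), each family $\cZ_a(R)$ is computed by testing a bounded number
of linear systems of bounded size. If $s,t\geq a_U$, then
$f_\eps(s,t)\geq a_U$, with equality at those $i$ where
$\min(s_i,t_i)=a_i$ and the perturbation vanishes. Hence $\cZ_a(R)$ is
closed under union if $f=\mn$, under symmetric difference if $f=\mx$,
and under intersection if $f\in\{\mi,\ml\}$. The free sets are therefore
the solutions of a dual Horn formula, of a linear system over the field
with two elements, or of a Horn formula, respectively. Such systems are
solved in polynomial time, also when some variables are
fixed~\cite{Sch}.
\end{proof}

\begin{proposition}\label{p:search}
One can find a covered point in $\frac1n\Z^n$, or conclude that the
instance has no solution, in time polynomial in $\kappa$ and the length
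of the instance. By Theorem~\ref{t:contraction}, this can also be
done in time polynomial in the length alone.
\end{proposition}

\begin{proof}
For $z\in\Z^n$ put $\sigma(z):=e_{[n]\setminus I(z/n)}$ and
$F(z):=z+\sigma(z)$. We look for a fixed point of $F$. The map $F$ is
order-preserving. Indeed, let $z'\leq z$. If $z'_i<z_i$, then
$F_i(z')\leq z_i\leq F_i(z)$. If $z'_i=z_i$, then
$\sigma_i(z')\leq\sigma_i(z)$ by Lemma~\ref{l:free}(ii).

Let $M:=n^2(\kappa+2)+1$. If the instance has a solution, then by
Lemmas~\ref{l:small} and~\ref{l:free}(i) the map $F$ has a fixed point
$y\in[0,M-1]^n$. The sequence $0,F(0),F^2(0),\dots$ is then non-decreasing
and bounded by $y$, so it reaches a fixed point within $nM$ steps. If
it does not do so, we reject. This proves the first assertion.

For the second one, we use the Lov\'asz extension~\cite{Lov} of $F$ to $\R^n$:
\[
\hat F(x):=\int_0^1F(\lfloor x+\theta\rfloor)\,d\theta
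=x+\int_0^1\sigma(\lfloor x+\theta\rfloor)\,d\theta .
\]
Only $n+1$ points $\lfloor x+\theta\rfloor$ can occur, so $\hat F$ is
computable in polynomial time. It is order-preserving. The last integrand
is $1$-periodic in $\theta$, so $\hat F(x+\lambda)=\hat F(x)+\lambda$.
These two properties make $\hat F$ nonexpansive. Put $\gamma:=1/(5nM)$
and $G_i(x):=\min(M,(1-\gamma)\hat F_i(x))$. Then $G$ is an
order-preserving $(1-\gamma)$-contraction of $[0,M]^n$. Let $x^*$ be its
fixed point. After rescaling the cube, Theorem~\ref{t:contraction}
gives $x$ with $\|G(x)-x\|\leq\gamma^2$, and hence $\|x-x^*\|\leq\gamma$.

Suppose that the instance has a solution. Then $G(y)\leq y$, so
$x^*\leq y\leq M-1$ and $x^*=(1-\gamma)\hat F(x^*)$. For every $i$,
\[
\int_0^1\sigma_i(\lfloor x+\theta\rfloor)\,d\theta
\leq\hat F_i(x^*)-x^*_i+2\gamma\leq\frac{\gamma M}{1-\gamma}+2\gamma
\leq4\gamma M<\frac1n .
\]
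Summing over $i$, we see that $\sigma(\lfloor x+\theta\rfloor)=0$ for some
$\theta\in[0,1)$. We test all these points, and reject if none is
fixed by $F$.
\end{proof}

\subsection{From covered points to solutions}

A covered point lies in the closure of each constraint, by
Lemma~\ref{l:sector}, but it need not be a solution. In the first
three cases we can perturb it into one. The reason is a tropical
counterpart of the essential convexity of~\cite{BJO}.

\begin{lemma}\label{l:essential}
Let $R$ be an $f$-closed difference relation with $f\neq\ml$, and let
$s,t\in R$. Then $s\wedge(t+\lambda)\in R$ for all but finitely many
$\lambda\in\R$.
\end{lemma}

\begin{proof}
The exceptional $\lambda$ form a finite union of points and intervals.
Suppose that they include an open interval, and take $\lambda$ in it
with $s_i\neq t_i+\lambda$ for all $i$. For small $\eps$, the point
$f_\eps(s,t+\lambda)\in R$ equals $s\wedge(t+\lambda)$ if
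$f\in\{\mn,\mx\}$, and $(s\wedge(t+\lambda-\eps))+2\eps$ if $f=\mi$.
Either case is a contradiction.
\end{proof}

\begin{proposition}\label{p:covered3}
If $f\neq\ml$ and some point $a$ is covered, then the instance has a solution.
\end{proposition}

\begin{proof}
For $k\in[n]$ let $A_k$ be a free set containing $k$. For each constraint
$R\subseteq\R^U$ choose $y^{R,k}\in R$ with $y^{R,k}\geq a_U$ and with
equality exactly on $A_k\cap U$. Let $\eta>0$ be smaller than all the
non-zero coordinates of the vectors $y^{R,k}-a_U$. By
Lemma~\ref{l:essential}, we can successively choose
$\delta_1,\dots,\delta_n\in(0,\eta)$ so that
\[
\bigwedge_{l\leq k}(y^{R,l}+\delta_l)\in R
\quad\text{for every }k\text{ and every constraint }R .
\]
For $k=n$, coordinate $i$ of this point is
$x_i:=a_i+\min\{\delta_l\mid i\in A_l\}$, which does not depend on $R$.
So $x$ is a solution.
\end{proof}

\begin{lemma}\label{l:minimal}
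Let $f=\ml$ and $a\in\R^n$.
\begin{enumerate}[(i)]
\item If all singletons are free at $a$, then the instance has a solution.
\item If $A$ is minimal among the non-empty free sets at $a$, then $y-a$
is constant on $A$ for every solution $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each constraint $R\subseteq\R^U$ meets the interior of every sector
at $a_U$. If $x$ is close to $a$, then $R$ also meets every sector at
$x_U$, and $x_U\in\cl R$ by Lemma~\ref{l:sector} and
Remark~\ref{r:ops}. Choose such an $x$ with $x_i-x_j\notin\Z$ for $i\neq j$.
The cell of $x_U$ is then open, so it meets $R$ and is contained in $R$.

(ii) Translate $y$ so that $\min_{i\in A}(y_i-a_i)=0$, and put
$A':=\{i\in A\mid y_i=a_i\}$. Given a constraint $R\subseteq\R^U$, take
$p\in R$ with $p\geq a_U$ and with equality exactly on $A\cap U$. For
large $\lambda$ and small $\eps$, the point
\[
\ml_\eps(p,y_U+\lambda)-\eps^2\lambda=p+\eps^2(y_U-p)
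\]
lies in $R$. It is at least $a_U$, with equality exactly on $A'\cap U$.
So $A'$ is free, and $A'=A$ by minimality.
\end{proof}

\begin{proposition}\label{p:covered4}
Let $f=\ml$. Given a rational covered point, one can in polynomial time
either conclude that the instance has a solution, or find $i\neq j$ and
$c\in\Q$ such that all solutions satisfy $x_i-x_j=c$.
\end{proposition}

\begin{proof}
Let $a$ be the point and $B:=\{i\mid\{i\}\text{ is free at }a\}$. If
$B=[n]$, we apply Lemma~\ref{l:minimal}(i). Otherwise let $N$ be a
common denominator of the coordinates of $a$, and put
$b:=a-\frac1{2N}e_B$.

For $i\in B$, consider the set of all $x$ at which $\{i\}$ is free. It is
a difference relation, since it is obtained from the constraints and
from $=$ and $<$ by conjunction and projection. It is open, since it says that each
constraint $R\subseteq\R^U$ with $i\in U$ meets the interior of
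$\cW_i(x_U)$. The points $a-\lambda e_B$ with $0<\lambda<1/N$ lie in one
cell. Hence $\{i\}$ is still free at $b$.

By Lemma~\ref{l:free}(ii), every $j\notin B$ lies in a set which is free
at $b$ and disjoint from $B$. In particular, $b$ is covered. By repeated use of
Lemma~\ref{l:free}(iii), we find a minimal non-empty free set $A$ at $b$
which is disjoint from $B$. If $A$ has two distinct elements $i,j$, we
return them with $c:=b_i-b_j$, by Lemma~\ref{l:minimal}(ii). Otherwise
there are more free singletons at $b$ than at $a$, and we repeat the step with
$b$ in place of $a$. This happens at most $n$ times, and each time
the denominator only doubles.
\end{proof}

\begin{proof}[Proof of part (ii) of Theorem~\ref{t:order}]
If $f\neq\ml$, combine Propositions~\ref{p:search} and~\ref{p:covered3}.

If $f=\ml$, then Propositions~\ref{p:search} and~\ref{p:covered4} either decide
the instance or give an equation $x_i-x_j=c$ satisfied by all solutions.
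We reject if $c\notin\Z$. Indeed, by slightly increasing all the
coordinates of a solution that are congruent to $x_i$ modulo $1$, we would stay
in the same cell and violate the equation. We also reject if
$|c|>n(\kappa+2)$, by Lemma~\ref{l:small}, where $n$ and $\kappa$ refer
to the original instance. Otherwise we substitute $x_j+c$ for $x_i$ and
start again. The constraints keep the form described in
Subsection~\ref{ss:free}. There are fewer than $n$ substitutions, so the
constants never exceed $\kappa+n^2(\kappa+2)$ in absolute value.

In all cases, the first assertion of Proposition~\ref{p:search} is enough
for $\CSP(\Gamma)$.
\end{proof}

\begin{example}
Let $X$ be the relation $x=y<z\ \vee\ y=z<x\ \vee\ z=x<y$. It is
$\mx$-closed~\cite{BK}, so $\{X,<,S\}$ is tame. The points $(0,0,1)$ and
$(1,0,0)$ show that $X$ belongs to none of the other seven classes. The
points $(0,0)$ and $(0,1)$ show that $\leq$ is not $\mx$-closed. Hence
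$\CSP(\{X,\leq,<,S\})$ is NP-complete, although the closures of all four
relations are tropical cones.

Next let $E:=\{(x,y)\mid y-x\in\{0,1\}\}$. Each of its tangent cones is
empty or is the equality relation. However, the minimum and the maximum
of $(0,1)$ and $(\frac12,\frac12)$ both lie outside $\cl E=E$, so
$\CSP(\{E,<,S\})$ is NP-complete. This is why Section~\ref{s:local} uses
the tangent cones of all the relations of $\pp$.
\end{example}

\subsection{Temporal languages and the simple temporal problem}

Each of the eight non-constant classes of Bodirsky and K\'ara remains
tractable when a unit of length is added.

\begin{corollary}\label{c:temporal}
Let $\Delta$ be a finite set of temporal relations preserved by one of
$\mn$, $\mx$, $\mi$, $\LL$ or their duals. Then $\Delta\cup\{<,S\}$ is
tame. In particular, $\CSP(\{X,S\})$ and $\CSP^+(\{X\})$ are in P.
\end{corollary}

\begin{proof}
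We only have to check that a temporal relation $T$ preserved by $\LL$ is
$\ml$-closed. Given $s,t\in T$, let $T'$ be obtained from $T$ by imposing
all the equations $x_i=x_j$ common to $s$ and $t$. It is preserved by
$\LL$. For small $\eps$, Lemma~\ref{l:ll} and~\eqref{e:ml} give
$q:=\ml_\eps(s,t)\in\cl T'$. As in Proposition~\ref{p:fourth}, we have
$q_i=q_j$ only for the imposed equations. So the points of $T'$ close to
$q$ have the order type of $q$, and $q\in T$.
\end{proof}

\begin{corollary}\label{c:stp}
Let $\Gamma$ be a language containing $\leq$. Then $\CSP^+(\Gamma)$ is in
P if $\Gamma$ is tame, and NP-complete otherwise.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:order} it suffices to reduce
$\CSP(\Gamma\cup\{<,S\})$ to $\CSP^+(\Gamma)$. Express $S$ by two
inequalities. In an instance with $n$ variables, Lemma~\ref{l:small}
allows us to replace $x<y$ by $x+\frac1n\leq y$.
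\end{proof}

\subsection{Classification of the languages containing the successor}\label{ss:mainres}

It remains to dispense with the order relation.

\begin{lemma}\label{l:unit}
Suppose that $S\in\Gamma$ and that some instance of $\CSP(\Gamma)$ has a
solution but no integer solution. Then the relation $0<v-u<1$ belongs to $\pp$.
\end{lemma}

\begin{proof}
Take a solution $y$ whose coordinates fall into the least possible number
of classes modulo $1$. There are at least two classes, since otherwise a
translate of $y$ would be integral. Add to the instance all the equations
$x_k-x_l=y_k-y_l$ with integer right-hand side. They are definable from $S$. Choose
$i,j$ with $y_i-y_j\notin\Z$, and let $D$ be the set of values of $x_i-x_j$
on the solutions of the enlarged system. The relation $v-u\in D$ belongs to
$\pp$, and $D\cap\Z=\emptyset$ by the choice of $y$. Hence $D$ is a
non-empty finite union of open unit intervals with integer endpoints. For
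$c:=\inf D$, the conditions $v-u+c\in D$ and $u-v+c+1\in D$ together
define $0<v-u<1$.
\end{proof}

\begin{theorem}\label{t:mainres}
Let $\Gamma$ be a finite set of difference relations containing $S$. Then
$\CSP(\Gamma)$, over $\Q$ or over $\R$, is in P or NP-complete. More
precisely, one of the following holds.
\begin{enumerate}[(i)]
\item The language $\Gamma$ is tame. Then $\CSP(\Gamma)$ and $\CSP^+(\Gamma)$
are in P.
\item The language $\Gamma$ is not tame, and some satisfiable instance has no integer
solution. Then $\CSP(\Gamma)$ is NP-complete.
\item The language $\Gamma$ is not tame, and every satisfiable instance has an
integer solution. Then $\CSP(\Gamma)$ is one of the problems of
Theorem~\ref{t:BMM}.
\end{enumerate}
The last case does not occur if $\Gamma$ contains $<$.
\end{theorem}

\begin{proof}
Case (i) is Theorem~\ref{t:order}(ii). In case (iii), the restrictions of the
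relations to $\Z$ are first-order definable in $(\Z;<)$, and they give the
same problem. The system $x<y<x+1$ excludes this case when $\Gamma$ contains $<$.

In case (ii), $\CSP(\Gamma\cup\{<\})$ is NP-complete by
Theorem~\ref{t:order}(i). Take an instance of it with $n$ variables. Let
$\kappa$ bound the constants in $\Gamma$, and put $N:=n(\kappa+2)+1$. By
Lemma~\ref{l:small}, we can replace each constraint $x<y$ by
$0<y-x<N$. This is expressed by a chain of $N$ copies of the relation of
Lemma~\ref{l:unit}. Since $N$ is linear in $n$, we have a polynomial
reduction to $\CSP(\Gamma)$.
\end{proof}

\end{document}
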